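\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\T{\mathbb A}
\def\TT{\mathbb T}
\def\O{\mathcal O}
\def\L{\mathcal L}
\def\U{\mathcal U}
\def\Ne{\mathcal N}
\def\vt{\vartheta}
\def\ee{\mathbf e}
\def\one{\mathbf 1}
\def\st{\mathsf t}
\def\sh{\mathsf h}
\def\git{/\!\!/}
\def\we{\mathrm w}
\def\mC{\mathrm{mC}}
\def\Attr{\mathrm{Attr}}
\def\Stab{\mathrm{Stab}}
\def\CC{\mathrm{CC}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title[Twisted motivic Chern classes and the support axiom]
{Twisted motivic Chern classes\\ and the support axiom}
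\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a torus act on a smooth projective variety $M$, with an arbitrary fixed locus. We prove that the twisted motivic Chern classes of the Bia{\l}ynicki-Birula cells are the K-theoretic stable envelopes of $T^*M$ whenever the sets on which the envelopes should be supported are closed. For isolated fixed points this is the Whitney condition A. In that case we also prove the converse: without the condition A, even the divisibility form of the support axiom fails, for every slope. The main tool is a resolution of the closures of cells built from broken orbits. It also gives a formula for the elliptic stable envelopes.
\medskip

\noindent{\it Keywords}: Twisted motivic Chern class; stable envelope; Bia{\l}ynicki-Birula decomposition; Whitney condition; characteristic cycle.
\end{abstract}
\maketitle

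A torus action on a smooth projective variety $M$ gives rise to two families of classes in equivariant K-theory. The stable envelopes of $T^*M$ are characterized by three axioms, concerning the support, the normalization and the Newton polytopes \cite{O2}. They depend on a fractional line bundle, called the slope, and they are defined under the assumption that the union of the attracting sets in $T^*M$ is closed \cite{O3}. The twisted motivic Chern classes of Koncki and Weber \cite{KW} are given by an explicit formula in terms of a resolution of the closure of a Bia{\l}ynicki-Birula cell. We would like to know when the two families agree.
\medskip

For flag varieties and one special slope they were compared in \cite{FRW, AMSS}. Koncki \cite{K} treated the same slope for varieties with finitely many fixed points whose decomposition into cells is locally a product. The main theorem of \cite{KW} concerns an arbitrary slope and finitely many fixed points. It says that the twisted classes always satisfy the normalization axiom and the Newton inclusion property. The support axiom is proved there under an additional hypothesis: either the decomposition is locally a product, or the closures of the cells have resolutions transverse to the opposite cells. Whether the Whitney conditions suffice is left open in \cite[\S11]{KW}, where it is noted that results of Sch\"urmann settle the case of small negative slopes.
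\medskip

We remove both the additional hypothesis and the finiteness of the fixed locus. For a fixed component $F$ let $X_F\subset M\times F$ be the closure of the graph of the limit map $M^+_F\to F$. A slope $s$ determines a boundary divisor $\Delta_{F,s}$ on $X_F$. The support axiom refers to the full attracting set $\Attr^f_F\subset T^*M\times T^*F$.

\begin{theorem*}[see Theorem \ref{thm:main}]
Suppose that the sets $\Attr^f_F$ are closed. This holds, in particular, if the union of the attracting sets in $T^*M$ is closed. Then for every slope $s$ the rescaled classes
$$\mC(X_F,\partial X_F;\Delta_{F,s})$$
satisfy all three axioms of the stable envelopes.
\end{theorem*}

For isolated fixed points the support axiom is often replaced by a divisibility condition on the restrictions to the fixed points, see \cite{RTV}. That condition makes sense for every $M$, so one could hope to prove it with no hypothesis at all. We determine exactly when it holds.

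\begin{theorem*}[see Theorem \ref{thm:iso}]
Suppose that the fixed locus is finite. If the cells satisfy the Whitney condition A, then the twisted motivic Chern classes satisfy the support axiom for every slope. Otherwise they violate the divisibility condition for every slope.
\end{theorem*}

We do not claim such a converse for fixed loci of positive dimension. In the last section we lift the first theorem to elliptic cohomology: the elliptic stable envelopes of $T^*M$ are given by classes of Borisov--Libgober type (Theorem \ref{thm:ell}). For flag varieties with the action of the maximal torus this comparison is due to Kumar, Rim\'anyi and Weber \cite{RW, KRW}.
\medskip

The main step is Theorem \ref{thm:res}. It produces a resolution of $X_F$ whose boundary strata have all their conormal directions in $\Attr^f_F$. In particular the transverse resolutions postulated in \cite[Proposition 11.1]{KW} exist as soon as the condition A holds. The construction is an algebraic version of the compactification of unstable manifolds by broken trajectories in Morse--Bott theory, see Latschev \cite{Lat}. Its building block is Drinfeld's degeneration of the graph of a $\C^*$-action \cite{Dr, DG}. The link between the Whitney conditions and the transversality of opposite cells is also known for real gradient flows, see Nicolaescu \cite{Ni}. The converse in the second theorem rests on the positivity of characteristic cycles.

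\tableofcontents

\section{Notation}

\subsection{Cells}
Throughout, $M$ is a connected smooth complex projective variety with an action of a torus $\T$. We fix a cocharacter $\sigma:\C^*\to\T$ with $M^\sigma=M^\T$ and write $t\cdot x$ for $\sigma(t)x$. For a point $x$ of $M$ or of $T^*M$ we put
$$p^+(x)=\lim_{t\to0}t\cdot x\,,\qquad p^-(x)=\lim_{t\to\infty}t\cdot x\,,$$
whenever these limits exist. For a component $F\subset M^\T$ the cells $M_F^\pm=\{x\in M: p^\pm(x)\in F\}$ are smooth and locally closed, and $p^\pm:M^\pm_F\to F$ are affine fibrations \cite{BB}. The normal bundle of $F$ splits as $N_F=N_F^+\oplus N_F^-$ according to the signs of the weights of $\sigma$. An equivariant line bundle on $M_F^+$ is canonically the pull-back of its restriction to $F$.

Embed $M$ equivariantly in a projective space and sort the fixed components by weight. This numbers them by consecutive integers in such a way that
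\begin{equation}\label{eq:filtr}
U_k=\bigcup_{j\le k}M^+_{F_j}\ \text{ is open}\qquad\text{and}\qquad M^-_{F_k}\setminus F_k\subset U_{k-1}\,.
\end{equation}
When a component $F$ is singled out, we shift the indices so that $F=F_0$. The order $F'<F$ is generated by the relations $M_F^+\cap M_{F'}^-\ne\emptyset$, $F'\neq F$.

\subsection{Weights and Newton polytopes}
For a vector bundle $E$ let $\lambda_y(E)=\sum_k y^k\Lambda^kE$ and $eu(E)=\lambda_{-1}(E^*)$. If $\T$ acts trivially on $Z$, then an element $\alpha\in K_\T(Z)[y^{\pm1}]$ is a Laurent polynomial on $\T$ with coefficients in $K(Z)[y^{\pm1}]$. Its Newton polytope is denoted by $\Ne(\alpha)$.

The weight of a linearized line bundle $\L$ on a fixed component $F$ is denoted by $\we_F(\L)$. For a slope $s\in Pic(M)\otimes\Q$ the difference $\we_{F'}(s)-\we_F(s)$ is independent of the linearization. We call $s$ {\it generic} if this difference is not an integral weight for any pair $F'<F$. For an ample $\L$ these differences are nonzero, so $s-\varepsilon\L$ is generic for every $s$ and all small rational $\varepsilon>0$.

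\subsection{Twisted motivic Chern classes}
Let $X$ be a $\T$-variety and $\partial X$ a closed invariant subset with a smooth dense complement $X^o$. By a {\it resolution} we mean a proper equivariant birational map $f:Y\to X$ which is an isomorphism over $X^o$, such that $Y$ is smooth and $\partial Y=f^{-1}(\partial X)=\bigcup_jD_j$ is a simple normal crossing divisor. For an invariant $\Q$-Cartier divisor $\Delta$ supported in $\partial X$, the twisted motivic Chern class is
\begin{equation}\label{eq:mC}
\mC(X,\partial X;\Delta)=f_*\Big(\O_Y\big(\lceil f^*\Delta\rceil-\partial Y\big)\cdot\lambda_y\,\Omega^1_Y(\log\partial Y)\Big)\,,
\end{equation}
see \cite[\S1.2 and Definition 2.2]{KW}. It is independent of the resolution by \cite[\S4]{KW}. We always push it forward to the smooth ambient space.

\section{Stable envelopes for the cotangent bundle}

The torus $\TT=\T\times\C^*$ acts on $T^*M$, where the second factor scales the fibers by the character $h$. The components of $(T^*M)^\T$ are the bundles $T^*F$. Any point of the zero section is denoted by $0$.

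\begin{lemma}\label{lem:lim}
Let $x\in M_F^\pm$ and $\xi\in T^*_xM$.
\begin{enumerate}[(i)]
\item For $\zeta\in T^*_{p^\pm(x)}F$ we have $p^\pm(\xi)=\zeta$ if and only if $\xi=\zeta\circ dp^\pm$ on $T_xM^\pm_F$. In particular $p^\pm(\xi)=0$ if and only if $\xi$ is conormal to $M^\pm_F$.
\item If $\xi\ne0$ and $p^-(\xi)=0$, then the closure of $\TT\xi$ contains a covector $\xi'$ for which $p^+(\xi')$ does not exist.
\end{enumerate}
\end{lemma}
\begin{proof}
Move $x$ along its orbit into an analytic chart around the limit point in which the action is linear. If the coordinates have weights $w_i$, then $t$ multiplies the components $\xi_i$ by $t^{-w_i}$. This gives (i). In (ii) only components with $w_i>0$ occur. Let $w$ be the smallest weight which occurs. As $t\to\infty$, the scalar multiple $t^w(t\cdot\xi)$ tends to a nonzero covector of weight $-w$ at a fixed point.
\end{proof}

Let $\Attr_F=\{(\xi,\eta)\in T^*M\times T^*F: p^+(\xi)=\eta\}$. The {\it full attracting set} $\Attr^f_F$ consists of the pairs $(\xi,\eta)\in T^*M\times T^*F$ for which there is a chain of covectors $\xi_1,\dots,\xi_l=\xi$ with
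$$p^+(\xi_1)=\eta\,,\qquad p^-(\xi_i)=p^+(\xi_{i+1})\quad\text{for }i<l\,.$$
It is $\TT$-invariant, and over $U_0$ it coincides with $\Attr_F$. A covector which is based at a fixed point and has both limits is fixed. Thus we may always assume that $\xi_1,\dots,\xi_{l-1}$ are based at non-fixed points. We will use the following transversality condition:
\begin{equation}\label{eq:T}\tag{T}
\text{if }\ (\xi,0)\in\Attr^f_F\ \text{ for some }F\ \text{ and }\ p^-(\xi)=0\,,\ \text{ then }\ \xi=0\,.
\end{equation}

\begin{lemma}\label{lem:T}
The condition \eqref{eq:T} holds if all the sets $\Attr^f_F$ are closed. It also holds if the union of the attracting sets $\{\xi: p^+(\xi)\text{ exists}\}$ is closed in $T^*M$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:lim}(ii) to a covector violating \eqref{eq:T}.
\end{proof}

We recall the axioms of \cite[\S9.1]{O2} for the polarization $TM$. As in \cite[\S6]{KW}, we divide the envelope by $h^{\frac12\rk N_F^+}$.

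\begin{definition}\label{def:stab}
Suppose that the sets $\Attr^f_F$ are closed. A stable envelope of $F$ for the slope $s$ is a class
$$\Stab^s(F)\in K_\TT(T^*M\times T^*F)\simeq K_\T(M\times F)[h^{\pm1}]$$
with the following properties.
\begin{enumerate}
\item {\it Support.} It vanishes on the complement of $\Attr^f_F$.
\item {\it Normalization.} Its restriction to $F\times F$ is that of
$$(-1)^{\rk N_F^+}(\det N_F^+)^{-1}\cdot\O_{\Attr_F}\,.$$
\item {\it Newton inclusion.} For $F'<F$
$$\Ne\big(\Stab^s(F)_{|F'\times F}\big)\subset\Ne\big(eu(N_{F'})\big)+\we_{F'}(s)-\we_F(s)\,.$$
\end{enumerate}
\end{definition}

The set $\Attr^f_F$ meets the subbundle $(N_{F'}^+)^*\times F$ only along its zero section. Hence any class $S$ supported on a closed subset of $\Attr^f_F$ satisfies the {\it divisibility condition}
\begin{equation}\label{eq:div}
\lambda_{-h}\big((N_{F'}^+)^*\big)\quad\text{divides}\quad S_{|F'\times F}\qquad\text{for all }F'\,.
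\end{equation}
Our hypothesis is weaker than the usual one, so we recall the uniqueness argument of \cite[\S9.2]{O2}.

\begin{proposition}\label{pro:uniq}
For a generic slope there is at most one stable envelope.
\end{proposition}
\begin{proof}
Let $\delta$ be the difference of two envelopes. Suppose that it vanishes on $U_{k-1}\times F$, and let $F'=F_k$. On $U_k\times F$ the class $\delta$ is pushed forward from $M^+_{F'}\times F$. So $\delta'=\delta_{|F'\times F}$ is divisible by the non-zero-divisor $eu(N^-_{F'})$, and the induction continues if $\delta'=0$. This vanishing follows from the first two axioms unless $F'<F$.

Let $F'<F$. The quotient of $K_\T(F'\times F)[h^{\pm1}]$ by $\lambda_{-h}((N_{F'}^+)^*)$ is free over $K_\T(F'\times F)$. Therefore \eqref{eq:div} gives
$$\delta'=\gamma\cdot eu(N^-_{F'})\,\lambda_{-h}\big((N_{F'}^+)^*\big)\,.$$
The product of the last two factors has the Newton polytope $\Ne(eu(N_{F'}))$, with invertible coefficients at the vertices. If $\gamma\ne0$, then $\Ne(\delta')=\Ne(\gamma)+\Ne(eu(N_{F'}))$, and the third axiom forces $\Ne(\gamma)=\{\we_{F'}(s)-\we_F(s)\}$. This contradicts genericity.
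\end{proof}

\section{Twisted classes as stable envelopes}

Let $X_F^o\simeq M_F^+$ be the graph of $p^+:M^+_F\to F$. Let $X_F$ be its closure in $M\times F$, and $\partial X_F=X_F\setminus X_F^o$. The next lemma extends the construction of \cite[\S10]{KW}, where $F$ is a point.

\begin{lemma}\label{lem:Delta}
There is a linear map $s\mapsto\Delta_{F,s}$ from $Pic(M)\otimes\Q$ to the invariant $\Q$-Cartier divisors supported in $\partial X_F$, such that $\O(\Delta_{F,\L})\simeq\L\boxtimes\L^{-1}$ equivariantly on $X_F$ for every line bundle $\L$. If $\L$ is ample, then $\Delta_{F,\L}$ is effective and its support is equal to $\partial X_F$.
\end{lemma}
\begin{proof}
Let $\L$ be very ample and linearized. For an eigensection $u$ let $W_u=\{u\ne0\}$, and consider the invariant section $u\boxtimes u^{-1}$ on $X_F\cap(M\times W_u)$. If $u$ and $u'$ do not vanish at $p^+(x)$, then they do not vanish at $x$ and they have the same weight. Hence $u/u'$ takes the same value at $x$ and at $p^+(x)$. So the local sections glue to a section of $\L\boxtimes\L^{-1}$ without zeros on $X^o_F$. Let $\Delta_{F,\L}$ be its divisor. It is additive in $\L$, and we extend it linearly.

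Embedding the affine variety $W_u$ in a representation, we see that $X_F^o\cap(W_u\times W_u)$ is closed in $W_u\times W_u$. Thus the section vanishes on the whole of $\partial X_F$.
\end{proof}

We define
$$S^s_F=(-1)^{\dim F}\,h^{-\dim M_F^+}\,\omega_F^{-1}\cdot\mC(X_F,\partial X_F;\Delta_{F,s})_{|y=-h}\in K_\T(M\times F)[h^{\pm1}]\,.$$
If $F$ is a point, this is the class of \cite[Theorem 7.1]{KW}.

\begin{theorem}\label{thm:main}
The sets $\Attr^f_F$ are all closed if and only if \eqref{eq:T} holds. In that case $S^s_F$ satisfies the three axioms of Definition \ref{def:stab} for every $F$ and every $s$. Consequently
$$S^s_F=\Stab^s(F)$$
for a generic slope. For an arbitrary slope, $S^s_F=\Stab^{s-\varepsilon\L}(F)$ with $\L$ ample and $\varepsilon>0$ small.
\end{theorem}

If $M^\T$ is finite, the attracting sets in $T^*M$ are the conormal bundles of the cells. Their union is closed exactly when the cells form a stratification satisfying the Whitney condition A \cite[Lemma 6.1]{KW}.

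\begin{theorem}\label{thm:iso}
If $M^\T$ is finite, then the following conditions are equivalent.
\begin{enumerate}[(a)]
\item The union of the conormal bundles of the cells $M_\ee^+$ is closed.
\item Every cell $M^+_\ee$ is transverse to every cell $M^-_{\ee'}$.
\item Every $X_\ee$ has a resolution $Y$ such that $Y$ and all intersections of components of $\partial Y$ are mapped transversely to all cells $M^-_{\ee'}$.
\item For every slope $s$ and every $\ee$, the class $S^s_\ee$ is supported on a closed subset of the union of the conormal bundles of the cells $M^+_{\ee'}$, $\ee'\le\ee$.
\item For some slope $s$ all the classes $S^s_\ee$ satisfy the divisibility condition \eqref{eq:div}.
\end{enumerate}
\end{theorem}

\begin{example}
For $M=G/P$ the moment map $T^*M\to\mathfrak g^*$ is proper. So the union of the attracting sets is the preimage of a linear subspace, and Theorem \ref{thm:main} applies to every torus in $G$.
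\end{example}

\begin{example}
Let $\emptyset\neq Z\subsetneq S$ be arbitrary smooth projective varieties. Let $M$ be the blow-up of $S\times\P^1$ along $Z\times\{0\}$, with $\C^*$ acting on $\P^1$. There are three fixed components. The last member of a chain violating \eqref{eq:T} would be conormal to the open plus-cell or to the open minus-cell, so Theorem \ref{thm:main} applies. Here the union of the attracting sets is not closed. To see this, pull back a nonzero covector conormal to $Z\subset S$ to a general point over it in the exceptional divisor, and apply Lemma \ref{lem:lim}(ii).
\end{example}

\section{Resolution by broken orbits}

Fix $F=F_0$ and put $\Lambda_k=\Attr^f_F\cap(T^*U_k\times T^*F)$. Consider a resolution $f=(g,q):Y\to M\times F$ of $X_F$, or of an open part of $X_F$. For $a\in Y$ let $S_a\subset T_aY$ be the tangent space to the intersection of the components of $\partial Y$ passing through $a$. It is the space of values at $a$ of the logarithmic vector fields. Put
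$$\Lambda(f)=\bigcup_{a\in Y}\big\{(\xi,\eta)\in T^*_{g(a)}M\times T^*_{q(a)}F\;:\;\xi\circ dg=\eta\circ dq\ \text{ on }S_a\big\}\,.$$

\begin{theorem}\label{thm:res}
Let $n\geq0$. Suppose that \eqref{eq:T} holds for the component $F$ and for all $\xi$ with $p^-(\xi)\in F_1\cup\dots\cup F_n$. Then $\Lambda_n$ is closed in $T^*U_n\times T^*F$, and $X_F\cap(U_n\times F)$ has a resolution $f$ with $\Lambda(f)\subset\Lambda_n$.
\end{theorem}

For Theorem \ref{thm:main} only the case $U_n=M$ is needed. The general case is used in \S\ref{sec:nec}.

\subsection{Passing one fixed component}\label{sec:P}
Let $F'=F_k$. By the theorems of Sumihiro \cite{Su} and Luna \cite{Lu}, every point of $F'$ has a $\sigma$-invariant affine neighbourhood $W$ with $W^\sigma\subset F'$ and the following property. There is an equivariant map $z=(z_0,z_+,z_-)$ from $W$ to the tangent representation $V=V_0\oplus V_+\oplus V_-$, such that $W\git\C^*\to V\git\C^*$ is \'etale and
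$$W=V\times_{V\git\C^*}W\git\C^*\,.$$
In particular $\{z_-=0\}$ is the set of points with $p^+(x)\in W$, and $\{z_+=0\}$ is the set of points with $p^-(x)\in W$.

Let $\widetilde W\subset\C\times W\times W$ be the closed subvariety of triples $(r,x,x')$ such that $x$ and $x'$ have the same image in $W\git\C^*$ and
\begin{equation}\label{eq:coord}
z(x)=(v_0,\;r\cdot v_+,\;v_-)\,,\qquad z(x')=(v_0,\;v_+,\;r^{-1}\cdot v_-)
\end{equation}
for some $v\in V$, which is then unique. Only nonnegative powers of $r$ occur in \eqref{eq:coord}. The map $(r,v):\widetilde W\to\C\times V$ is a base change of $W\git\C^*\to V\git\C^*$, so it is \'etale. Hence $r$ is smooth on $\widetilde W$, and $\widetilde W$ is the closure of the graph $\{r\neq0,\ x=r\cdot x'\}$. The fiber over $r=0$ consists of the pairs with $p^-(x)=p^+(x')\in W$. This is the degeneration of \cite{Dr, DG}.

Define $P_k\subset\C\times U_{k-1}\times U_k$ by
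\begin{align*}
P_k=\;&\{(r,x,x'): r\ne0,\ x'\in U_{k-1},\ x=r\cdot x'\}\\
&\cup\{(0,x,x'): x\in M^-_{F'}\setminus F',\ x'\in M^+_{F'},\ p^-(x)=p^+(x')\}\,.
\end{align*}
Below, an arc is a map from $\operatorname{Spec}\C[[\epsilon]]$, and we allow replacing $\epsilon$ by its root.

\begin{lemma}\label{lem:P}
\begin{enumerate}[(i)]
\item The set $P_k$ is locally closed and $r:P_k\to\C$ is smooth.
\item Let $x'$ be an arc in $U_k$ with the generic point in $U_{k-1}$. Then there is a nonzero series $r$, unique up to a unit, such that $(r,r\cdot x',x')$ is an arc in $P_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the closure of the graph in $\C\times M\times M$. The graph itself and the sets $\widetilde W$ are open in it. By \eqref{eq:filtr}, $P_k$ is the open part of their union where $x\in U_{k-1}$. This proves (i).

If $x'(0)\in U_{k-1}$, then $r$ has to be a unit, and any unit works. If $x'(0)\in M^+_{F'}$, choose $W$ containing $p^+(x'(0))$. The points of $P_k$ over $x'(0)$ are the points of $\widetilde W$ over $x'(0)$ with $r=0$ and $v_-\ne0$. So we need that $r$ tends to zero and that $v_-=r\cdot z_-(x')$ has a finite nonzero limit. If the coordinates $z_{-,i}$ have weights $-b_i$, this means that
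$$\ord r=\min_i\;\ord\big(z_{-,i}(x')\big)/b_i\,.$$
This number is positive and finite, because $z_-(x')$ vanishes at $\epsilon=0$, but not identically.
\end{proof}

\subsection{Broken orbits}
For $0\le k\le n$ let
$$Z_k=M_F^+\times_{U_0}P_1\times_{U_1}\dots\times_{U_{k-1}}P_k\,.$$
Its points are the sequences $\gamma=(x_0,\dots,x_k;r_1,\dots,r_k)$ with $x_0\in M^+_F$ and $(r_j,x_{j-1},x_j)\in P_j$. Put $q(\gamma)=p^+(x_0)$. Let $K_\gamma$ be the tangent space at $\gamma$ to the fiber of $(r_1,\dots,r_k):Z_k\to\C^k$.

\begin{lemma}\label{lem:Z}
Under the hypothesis of Theorem \ref{thm:res} the map $Z_k\to\C^k$ is smooth, and
\begin{equation}\label{eq:Lambda}
\Lambda_k=\bigcup_{\gamma\in Z_k}\big\{(\xi,\eta)\;:\;\xi\circ dx_k=\eta\circ dq\ \text{ on }K_\gamma\big\}\,.
\end{equation}
\end{lemma}
\begin{proof}
For $k=0$ this is Lemma \ref{lem:lim}(i). Assume both statements for $k-1$ and let $F'=F_k$. The scheme $Z_k\subset Z_{k-1}\times P_k$ is the preimage of the diagonal of $U_{k-1}$ under the map $(x_{k-1},x)$. For smoothness it suffices to show that this map is transverse to the diagonal on each fiber of the smooth map $Z_{k-1}\times P_k\to\C^k$. This is clear if $r_k\ne0$. At a point $\gamma'=(\gamma;0,x,x')$ it amounts to
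\begin{equation}\label{eq:trans}
dx_{k-1}(K_\gamma)+T_xM^-_{F'}=T_xM\,.
\end{equation}
Let $\xi$ annihilate the left hand side. Then $(\xi,0)\in\Lambda_{k-1}$ by induction, and $p^-(\xi)=0$ by Lemma \ref{lem:lim}. So $\xi=0$ by the hypothesis, and \eqref{eq:trans} holds.

The points with $r_k\ne0$ contribute to the right hand side of \eqref{eq:Lambda} the translates of $\Lambda_{k-1}$, that is $\Lambda_{k-1}$ itself. For $\gamma'$ as above, $K_{\gamma'}$ consists of the pairs $(u,u')\in K_\gamma\oplus T_{x'}M^+_{F'}$ such that
$$dx_{k-1}(u)\in T_xM^-_{F'}\,,\qquad dp^-\big(dx_{k-1}(u)\big)=dp^+(u')\,.$$
Let $\xi'\in T^*_{x'}M$. We claim that $\xi'(u')=\eta(dq(u))$ holds on $K_{\gamma'}$ if and only if there is $\xi\in T_x^*M$ with
\begin{equation}\label{eq:step}
\xi\circ dx_{k-1}=\eta\circ dq\ \text{ on }K_\gamma\,,\qquad p^-(\xi)=p^+(\xi')\,.
\end{equation}
The existence of $\xi$ is sufficient by Lemma \ref{lem:lim}(i). For the converse take first $u=0$. We find that $\xi'$ vanishes on $\ker dp^+$, so $\zeta=p^+(\xi')$ exists. Since $dp^+$ is surjective, the functional
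$$(u,w)\mapsto\eta(dq(u))-\zeta(dp^-(w))\qquad\text{on}\quad K_\gamma\oplus T_xM^-_{F'}$$
vanishes on the kernel of $(u,w)\mapsto dx_{k-1}(u)-w$. Hence it is the pull-back of a covector $\xi\in T^*_xM$, and this covector satisfies \eqref{eq:step}.

By the claim and the inductive hypothesis, the points with $r_k=0$ contribute exactly those pairs $(\xi',\eta)$ over $M^+_{F'}$ for which $p^+(\xi')=p^-(\xi)$ with $(\xi,\eta)\in\Lambda_{k-1}$. By the definition of $\Attr^f_F$ these pairs form $\Lambda_k\setminus\Lambda_{k-1}$.
\end{proof}

\subsection{The quotient and its resolution}
We use the functorial log resolution of a normal variety with a reduced divisor \cite[Chapter 3]{Ko}. It is equivariant, and it is an isomorphism where the pair has simple normal crossings. Moreover, a vector field which is defined on an open subset and preserves the ideal of the divisor lifts to a logarithmic vector field on the preimage of that subset \cite[\S4]{GKK}.

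\begin{proof}[Proof of Theorem \ref{thm:res}]
Let $H=(\C^*)^n$ have the coordinates $t_0,\dots,t_{n-1}$, and put $t_n=1$. This torus acts on $Z_n$ by
$$x_j\mapsto t_j\cdot x_j\,,\qquad r_j\mapsto t_{j-1}t_j^{-1}r_j\,.$$
The action commutes with the diagonal action of $\T$, and it preserves $x_n$ and $q$. The open set $\{r_1\cdots r_n\ne0\}$ is isomorphic to $M_F^+\times H$, and it is dense by Lemma \ref{lem:Z}. The stabilizers are finite. Indeed, for an element of a stabilizer we have $t_{j-1}=t_j$ if $r_j\ne0$, while if $r_j=0$, then $t_{j-1}$ stabilizes the non-fixed point $x_{j-1}$.

By \cite{Su}, $Z_n$ is covered by $H$-invariant affine open sets. All orbits in them are closed, so their quotients are geometric. They glue to a normal scheme $Y'=Z_n/H$ of finite type. It contains $M_F^+$ as a dense open subset, whose complement is a divisor $\partial Y'$.

Take an arc $x_n$ in $U_n$ with the generic point in $M^+_F$. Apply Lemma \ref{lem:P}(ii) for $k=n,n-1,\dots,1$. The last arc $x_0$ lies in $M_F^+$, because this cell is closed in $U_0$. So $x_n$ lifts to $Z_n$, uniquely up to an arc in $H$. Every arc in $Y'$ lifts to $Z_n$, and in the valuative criterion it suffices to test the arcs with the generic point in a dense open subset. Thus $Y'$ is separated and proper over $U_n$. It maps onto $X_F\cap(U_n\times F)$, isomorphically over $X_F^o$.

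The triples $(\gamma,\xi,\eta)$ appearing in \eqref{eq:Lambda} form a closed $H$-invariant subset of the pull-back of $T^*M\times T^*F$ to $Z_n$. It descends to a closed subset of the pull-back to $Y'$. By properness its image $\Lambda_n$ is closed.

Let $Y\to Y'$ be the functorial log resolution of $(Y',\partial Y')$, and let $f=(g,q)$ be the induced map to $U_n\times F$. Let $a\in Y$ and $\gamma\in Z_n$ have the same image in $Y'$. In view of \eqref{eq:Lambda} it remains to prove that
$$d(x_n,q)(K_\gamma)\subset df(S_a)\,.$$
Let $u\in K_\gamma$. Averaging over the stabilizer of $\gamma$ does not change $d(x_n,q)(u)$, so we may assume that $u$ is invariant. Then $u$ defines an invariant section of the relative tangent bundle of $Z_n\to\C^n$ along the orbit $H\gamma$. Since $H$ is reductive, this section extends to an invariant section $\theta$ on an invariant affine neighbourhood. The vector field $\theta$ annihilates $r_1,\dots,r_n$. Hence it descends to a vector field on an open subset of $Y'$ which preserves the ideal of $\partial Y'$. Its lift $\widetilde\theta$ to $Y$ is logarithmic, so $\widetilde\theta(a)\in S_a$. Applying $\theta$ and $\widetilde\theta$ to functions pulled back from $M\times F$, we obtain $df(\widetilde\theta(a))=d(x_n,q)(u)$.
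\end{proof}

\section{Support and normalization axioms}\label{sec:supp}

Assume \eqref{eq:T}. By Theorem \ref{thm:res} the set $\Attr^f_F$ is closed, and $X_F$ has a resolution $f=(g,q)$ with $\Lambda(f)\subset\Attr^f_F$. Let $E\to Y$ be the pull-back of the vector bundle $T^*M\times T^*F$, and let $\tilde f:E\to T^*M\times T^*F$ be the induced proper map. The formula
\begin{equation}\label{eq:alpha}
\alpha(a,\xi,\eta)=\xi\circ dg-\eta\circ dq
\end{equation}
defines a $\TT$-invariant section of the pull-back of $h\,\Omega^1_Y(\log\partial Y)$ to $E$. It vanishes exactly when the covector on the right vanishes on $S_a$. So $\tilde f$ maps the zero locus of $\alpha$ onto $\Lambda(f)$.

The Koszul complex of $\alpha$ has the class $\lambda_{-h}\Omega^1_Y(\log\partial Y)$, and it is exact where $\alpha\ne0$. By \eqref{eq:mC} and flat base change, $S^s_F$ is, up to sign, the push-forward along $\tilde f$ of this class multiplied by a line bundle. Therefore $S^s_F$ vanishes outside $\Lambda(f)$. This proves the support axiom.
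\medskip

Over $U_0$ we have $Y=M^+_F$ and the boundary is empty. There $\alpha$ is transverse to zero, and by Lemma \ref{lem:lim} its zero locus is $\Attr_F$. With $d=\dim M^+_F$ we get
$$\O_{\Attr_F}=\tilde f_*\lambda_{-1}(h^{-1}TM_F^+)=(-1)^dh^{-d}\,\tilde f_*\Big(\omega_{M_F^+}^{-1}\cdot\lambda_{-h}\Omega^1_{M_F^+}\Big)\,.$$
The bundle $\omega^{-1}_{M^+_F}$ is the pull-back of $\omega_F^{-1}\otimes\det N_F^+$, and $d=\dim F+\rk N_F^+$. This gives the normalization axiom.

\section{Newton inclusion property}

We adapt the localization argument of \cite{FRW} and \cite[\S9]{KW}. The condition \eqref{eq:T} is not needed here. Let $f:Y\to X_F$ be a resolution, write $f^*\Delta_{F,s}=\sum_jd_jD_j$, and let $\mu=\mC(X_F,\partial X_F;\Delta_{F,s})_{|F'\times F}$.

Choose a cocharacter $\rho$ which separates the weights occurring in $\mu$ and has the same fixed points as $\T$ on $Y$ and on $M$. This excludes finitely many hyperplanes. Restrict all classes to $\rho$, expand them as Laurent series in $t$, and let $\ord$ denote the lowest exponent. It is enough to prove that for every such $\rho$
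\begin{equation}\label{eq:ord}
\ord\mu\ \ge\ \ord eu(N_{F'})+\langle\we_{F'}(s)-\we_F(s),\rho\rangle\,.
\end{equation}
The Lefschetz--Riemann--Roch formula \cite[Theorem 3.5]{Tho} gives
$$\frac{\mu}{eu(N_{F'})}=\sum_Z(f_{|Z})_*\frac{\big(\O_Y(\sum_j(\lceil d_j\rceil-1)D_j)\cdot\lambda_y\Omega^1_Y(\log\partial Y)\big)_{|Z}}{eu(N_{Z/Y})}\,,$$
where $Z$ runs over the components of $Y^\T$ lying over $F'\times F$. Fix $Z$, and let $w_j$ be the weight of $\rho$ on $\O_Y(D_j)_{|Z}$. The order of the denominator is the sum of the negative weights of $N^*_{Z/Y}$, and its lowest coefficient is invertible. The nonzero weights of $\Omega^1_Y(\log\partial Y)_{|Z}$ are those of $N^*_{Z/Y}$, with the nonzero numbers $-w_j$ removed. So the order of the summand is at least
$$\sum_j\big((\lceil d_j\rceil-1)w_j+\max(w_j,0)\big)\ \ge\ \sum_jd_jw_j\,,$$
because $\lceil d_j\rceil-1<d_j\le\lceil d_j\rceil$. By Lemma \ref{lem:Delta} the last sum is equal to $\langle\we_{F'}(s)-\we_F(s),\rho\rangle$. This proves \eqref{eq:ord}.

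\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement follows from Lemma \ref{lem:T} and Theorem \ref{thm:res}. The axioms have been verified, and for a generic slope Proposition \ref{pro:uniq} applies. Finally $\Delta_{F,\L}$ is effective for an ample $\L$. Hence, as in \cite[Proposition 2.5]{KW}, $\lceil f^*\Delta_{F,s-\varepsilon\L}\rceil=\lceil f^*\Delta_{F,s}\rceil$ for small $\varepsilon>0$.
\end{proof}

\section{Necessity of the Whitney condition}\label{sec:nec}

In this section $M^\T$ is finite and we prove Theorem \ref{thm:iso}. All fixed points of $T^*M$ lie on the zero section, so by Lemma \ref{lem:lim}(i) the condition (b) is equivalent to \eqref{eq:T}. By Lemma \ref{lem:T}, (a) implies \eqref{eq:T}. By Theorem \ref{thm:main}, \eqref{eq:T} implies (d). It also implies (a), since the union of the conormal bundles is $\bigcup_\ee\Attr^f_\ee$.

Assume \eqref{eq:T} and take the resolution of Theorem \ref{thm:res}. A covector annihilating $df(S_a)$ lies in $\Attr^f_\ee$, so it is zero if it is conormal to a minus-cell. This gives (c), and (c) obviously implies (b). The implication (d)$\Rightarrow$(e) is the argument given for \eqref{eq:div}. It remains to prove the following.

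\begin{proposition}\label{pro:nec}
If (b) fails, then there are fixed points $\ee,\ee'$ such that $\lambda_{-h}((N^+_{\ee'})^*)$ does not divide $(S^s_\ee)_{|\ee'}$ for any slope $s$.
\end{proposition}

\subsection{Characteristic cycles}
We restrict the action to $\sigma\times\C^*$, and denote by $\st,\sh$ the first Chern classes of the characters $t,h$. Let $\CC(\varphi)$ be the characteristic cycle of a constructible function $\varphi$ on a smooth variety $N$. It is normalized by $\CC(\one_Z)=(-1)^{\dim Z}[T^*_ZN]$ for smooth closed $Z$. We need the following facts.
\begin{enumerate}[(C1)]
\item If $Z\subset N$ is smooth, affine and locally closed, then the cycle $(-1)^{\dim Z}\CC(\one_Z)$ is effective. Indeed, it is the characteristic cycle of a perverse sheaf, the extension of $\C_Z[\dim Z]$ by zero.
\item If $f:Y\to N$ is a resolution of the closure of $Z$, with $Y\setminus\partial Y=Z$, then $\CC(\one_Z)$ is supported in $\Lambda(f)$ \cite[Proposition 5.4.4]{KS}.
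\item In the same situation the equivariant class of $\CC(\one_Z)$ restricts on the zero section to $f_*\prod_i(c_i-\sh)$, where $c_i$ are the Chern roots of $T_Y(-\log\partial Y)$. Both are the homogenized equivariant Chern--Schwartz--MacPherson class of $Z$ \cite[Theorem 1.1]{AMSS0}.
\item For a constructible function on a smooth family over a curve, the characteristic cycle of its nearby cycle function is the limit of the characteristic cycles of its restrictions to the nearby fibers \cite{Sa, Ke}.
\end{enumerate}
For an invariant function $\varphi$ let $c(\varphi)\in\Q[\st,\sh]$ be the restriction of the class of $\CC(\varphi)$ to the fixed point under consideration. It is homogeneous of degree $\dim N$ and multiplicative for exterior products.

\subsection{Proof of Proposition \ref{pro:nec}}
Among the non-transverse pairs $M^+_{F_i}$, $M^-_{F_j}$ choose one with $j-i$ minimal. Shift the indices so that this pair is $\ee=F_0$, $\ee'=F_k$. Let $d=\dim M^+_\ee$ and $\beta=\one_{M_\ee^+}$. Let $w_i>0$ be the weights of $N^+_{\ee'}$ and put $R=\prod_i(w_i\st-\sh)$.

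Substitute $t=e^{\st}$, $y=-e^{\sh}$ in \eqref{eq:mC}. By the equivariant Riemann--Roch theorem and (C3), the series $(S^s_\ee)_{|\ee'}$ is equal to $c(\beta)$ plus terms of higher degree, whatever the slope is. The lowest term of $\lambda_{-h}((N^+_{\ee'})^*)$ is $R$. So it is enough to prove that $R$ does not divide $c(\beta)$.
\medskip

{\it Step 1: transversality fails along finitely many orbits.}
By (C1) the cycle $C=(-1)^d\CC(\beta)$ is effective. Its support $|C|$ contains the conormal bundle of $M^+_\ee$. By minimality, Theorem \ref{thm:res} applies with $n=k-1$. So by (C2) the part of $|C|$ over $U_{k-1}$ lies in the union of the conormal bundles of the cells $M^+_{F_i}$, $0\le i<k$.

Let $B$ be the set of points of $M^-_{\ee'}\setminus\{\ee'\}$ at which $|C|$ contains a nonzero covector conormal to $M^-_{\ee'}$. It is nonempty, invariant and closed in $M^-_{\ee'}\setminus\{\ee'\}$. By minimality again, $B\subset M^+_\ee$. Thus $\overline B=B\cup\{\ee'\}$ is a closed subvariety of $M^-_{\ee'}\cap X_\ee$ which meets $\partial X_\ee$ only at $\ee'$. All its components contain $\ee'$. By Lemma \ref{lem:Delta}, $\partial X_\ee$ is the support of an effective Cartier divisor on $X_\ee$. Hence $\dim\overline B=1$, and $B$ is a finite union of orbits.
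\medskip

{\it Step 2: degeneration to products.}
Consider the family $\widetilde W\to\C$ of \S\ref{sec:P} at the point $\ee'$. Its fibers over $r\neq 0$ are copies of $W$, and its special fiber is $M^+_{\ee'}\times M^-_{\ee'}=V_+\times V_-$. Let $\psi$ be the nearby cycle function of $\beta(x)=\beta(x')$. By (C4) the cycle $C_0=(-1)^d\CC(\psi)$ is the limit of the copies of $C$. Hence $C_0$ is effective, its support is the limit of their supports, and $c(\psi)=c(\beta)$. The function $\beta(x)$ is preserved when $\C^*$ acts on $x$ and on $x'$ separately. So $C_0$ is invariant under the separate actions on $V_+$ and on $V_-$.

We claim that a point $v_-\ne0$ belongs to $B$ if and only if $|C_0|$ contains a covector $\xi_+dv_++\xi_-dv_-$ with $\xi_+\ne0$ at a point of $V_+\times\{v_-\}$. By \eqref{eq:coord}, in a fiber over $r\ne0$ such an expression denotes the covector
$$\sum\nolimits_i r^{-w_i}\xi_{+,i}\,dz_{+,i}+\xi_-dz_-\qquad\text{at the point }x\,.$$
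Suppose that a sequence of these covectors lies in $|C|$, that $r\to0$, and that $(v,\xi)$ converges to a limit with $\xi_+\ne0$. Then $x$ tends to $v_-$ and the first term dominates. After rescaling, a subsequence converges to a nonzero covector in $|C|$ conormal to $M^-_{\ee'}$. So $v_-\in B$. Conversely, for $v_-\in B$ take a nonzero combination of the $dz_{+,i}$ lying in $|C|$. Consider it at the points $(r,v_-,r^{-1}\cdot v_-)$, rescale it so that $|\xi_+|=1$, and pass to a limit. This proves the claim.

Each component of $C_0$ is the conormal variety of a subvariety $Z\subset V_+\times V_-$. If $\xi_+$ vanishes on this component, then $Z=V_+\times Z''$. Otherwise $Z\subset V_+\times\overline B$ by the claim. By invariance, $Z$ is then equal to $Z'\times\{0\}$ or to $Z'\times\overline O$, where $Z'\subsetneq V_+$ and $O\subset B$ is an orbit. By the claim the last type does occur. Therefore
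\begin{equation}\label{eq:psi}
(-1)^d\psi=\one_{V_+}\boxtimes\varphi'-\sum_{O\subset B}\varphi_O\boxtimes\one_O+\varphi_0\boxtimes\one_{\{0\}}\,.
\end{equation}
Here all the functions are invariant, $\varphi_O$ and $\varphi_0$ vanish on a dense open subset of $V_+$, and the cycles $\CC(\varphi_O)$ are effective and not all zero.
\medskip

{\it Step 3: the function $\varphi_0$ is zero.}
We show that $\psi(v_+,0)=0$ for every $v_+$. Take a small closed ball around $(v_+,0)$ in the coordinates $v$. For small real $r\ge0$ regard it as a subset of the fiber over $r$, and let $K_r\subset W$ be its image under $x'$. By the definition of nearby cycles
$$\psi(v_+,0)=\chi(X_\ee\cap K_r)-\chi(\partial X_\ee\cap K_r)\qquad\text{for small }r>0\,.$$
By \eqref{eq:coord} the compact sets $K_r$ decrease to $K_0\subset M^+_{\ee'}$. Let $X$ be $X_\ee$ or $\partial X_\ee$. The compact semialgebraic set $\bigcup_{0\le r\le r_0}(X\cap K_r)\times\{r\}$ deformation retracts onto its top fiber, by increasing $r$. For small $r_0$ it also deformation retracts onto its bottom fiber. So $\chi(X\cap K_r)=\chi(X\cap K_0)$ for small $r$. Since $K_0$ is disjoint from $M^+_\ee$, we get $\psi(v_+,0)=0$.

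Now \eqref{eq:psi} shows that $\varphi_0$ is constant. It vanishes generically, so it is zero.
\medskip

{\it Step 4: positivity.}
We have $c(\one_{V_+})=R$. The normalization of $\overline O$ is a line with a weight $-k_O<0$. So (C3) gives $c(\one_O)=\sh\,e(V_-)/(k_O\st)$, where the Euler class $e(V_-)$ is a nonzero multiple of a power of $\st$. Thus
$$(-1)^dc(\beta)\equiv-\frac{\sh\,e(V_-)}{\st}\cdot Q\pmod R\,,\qquad Q=\sum_O\frac{c(\varphi_O)}{k_O}\,.$$
The polynomial $Q$ is the class of a nonzero effective $\Q$-cycle in the representation $T^*V_+$. Degenerating this cycle to coordinate subspaces, we write $Q$ as a nonempty positive combination of products of the weights $w_i\st$ and $\sh-w_i\st$. These weights are positive for $\st=1$, $\sh\gg0$. So $Q\ne0$.

On the other hand $Q(0,\sh)=0$. Indeed, for the fiberwise action alone the class may be computed at any point of the zero section, and a general point lies outside the cycle. Since $\deg Q=\deg R$ and $R(0,\sh)\ne0$, the polynomial $R$ does not divide $Q$. It is coprime to $\st\sh$, so it does not divide $c(\beta)$. This proves Proposition \ref{pro:nec} and Theorem \ref{thm:iso}.\qed

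\section{Elliptic stable envelopes}

We return to an arbitrary fixed locus and use the formalism of \cite{AO, O3}. A bundle $V$ on a $\TT$-space $N$ defines a line bundle $\Theta(V)$ on $\mathrm{Ell}_\TT(N)$ with a section $\vt(V)$, the Euler class. The operation $\Theta$ takes sums in K-theory to tensor products, and $\Theta(V^*)\simeq\Theta(V)$. The bundle $\U(\L,z)=\Theta((\L-1)(z-1))$ is multiplicative in each argument, and
\begin{equation}\label{eq:cube}
\Theta(zV)\simeq\Theta(V)\otimes\Theta(z)^{\rk V}\otimes\U(\det V,z)\,.
\end{equation}
For a proper map $f:Y\to N$ and a line bundle $\mathcal R$ on $\mathrm{Ell}_\TT(N)$, the push-forward $f_\circledast$ takes sections of $\Theta(TY-f^*TN)\otimes f^*\mathcal R$ to sections of $\mathcal R$.

As in \cite{O3}, assume that the union of the attracting sets in $T^*M$ is closed. Choose linearized ample line bundles $\L_1,\dots,\L_m$, $m\geq1$, with K\"ahler parameters $z_i$, and let $\mathcal S=\Theta(TM)\otimes\bigotimes_i\U(\L_i,z_i)$. The elliptic stable envelope of $F$ is a section of
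$$\mathcal R=\mathcal S\boxtimes\Big(\mathcal S^{-1}_{|F}\otimes\Theta\big(N_F^-+h(N_F^+)^*+TF+hT^*F\big)\Big)\,,$$
meromorphic in $h$ and $z_i$. It is supported on $\Attr^f_F$, and it is equal to the class $[\Attr_F]$ on the complement of
$$\Attr^<_F=\{(\xi,\eta): p^+(\xi)\in T^*F'\text{ for some }F'<F\}\,.$$
These properties determine it \cite[Theorem 1]{O3}. The proof of uniqueness \cite[\S3.5]{AO} is carried out for generic values of $h$ and $z_i$, so it does not depend on the position of the poles.

By Lemma \ref{lem:T} we may take the resolution $f=(g,q):Y\to X_F$ of Theorem \ref{thm:res}. Let $T^+=TF\oplus N_F^+$. The line bundle $\omega_Y(\partial Y)\otimes q^*\det T^+$ is canonically trivialized over $M_F^+$. Let $\sum_jk_jD_j$ be the divisor of this trivialization. Write $f^*\Delta_{F,\L_i}=\sum_jm_{ij}D_j$ and put
$$\zeta_j=h^{-k_j}\prod\nolimits_iz_i^{m_{ij}}\,.$$
By Lemma \ref{lem:Delta} we have $m_{ij}>0$, so $\vt(\zeta_j)$ is not identically zero.

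\begin{theorem}\label{thm:ell}
The elliptic stable envelope of $F$ is equal to
$$f_\circledast\Big(\vt\big(h\,\Omega^1_Y(\log\partial Y)\big)\cdot\prod_j\frac{\vt(\zeta_j\O_Y(D_j))}{\vt(\zeta_j)}\Big)\,.$$
\end{theorem}
\begin{proof}
Let $d=\dim Y$. In K-theory $\Omega^1_Y(\log\partial Y)=\Omega^1_Y+\sum_j(1-\O_Y(-D_j))$. Hence by \eqref{eq:cube} the expression in the brackets is a section of
$$\Theta(TY)\otimes\Theta(h)^d\otimes\U(\omega_Y(\partial Y),h)\otimes\bigotimes\nolimits_j\U(\O_Y(D_j),\zeta_j)\,.$$
By the choice of $\zeta_j$, Lemma \ref{lem:Delta} and \eqref{eq:cube}, this bundle is isomorphic to
$$\Theta(TY)\otimes q^*\Theta\big(h(T^+)^*-T^+\big)\otimes\bigotimes\nolimits_i\U(g^*\L_i\otimes q^*\L_i^{-1},z_i)\,,$$
which is $\Theta(TY-f^*T(M\times F))\otimes f^*\mathcal R$. Over $M^+_F$ this isomorphism differs by a unit from the one used to define $[\Attr_F]$. The unit comes from $\mathrm{Ell}_\TT(F)$, so it extends to $Y$ by means of $q$, and we normalize the isomorphism to make it equal to $1$. Thus the formula defines a section of $\mathcal R$.

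Pull it back to $T^*M\times T^*F$ and use the section $\alpha$ given by \eqref{eq:alpha}. The Euler class $\vt(h\,\Omega^1_Y(\log\partial Y))$ restricts to zero on the open set $\{\alpha\ne0\}$. So the push-forward is supported on $\Lambda(f)\subset\Attr^f_F$.

The zeros of $\alpha$ over $\partial Y$ are mapped to $\Attr^f_F\setminus\Attr_F\subset\Attr^<_F$. Hence over the complement of $\Attr^<_F$ the section $\alpha$ is transverse to zero, with the zero locus $\Attr_F$. There the Euler class is the push-forward of $1$ from $\Attr_F$. The remaining factors restrict to $1$ on $\Attr_F$, because the bundles $\O_Y(D_j)$ are trivialized over $M_F^+$. So on this open set the formula gives $[\Attr_F]$, and the theorem follows from uniqueness.
\end{proof}

\begin{remark}
Substitute $z_i=h^{-\lambda_i}$ and compare with \cite[\S3.1]{KW}. Up to the factor $(\vt(h)/\vt'(1))^d$, the formula becomes the Borisov--Libgober elliptic class \cite{BL}, with the parameter $h^{-1}$, of the pair $(Y,\sum_ja_jD_j)$, where $a_j=1-k_j-\sum_i\lambda_im_{ij}$. This pair is Kawamata log-terminal for large $\lambda_i$.
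\end{remark}

\end{document}
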